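\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{a4}
\newcommand{\dd}{\mathsf{d}}

\begin{document}

\title{Bifermionic noncommutativity: renormalization of general scalar
models and uniqueness of the parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study scalar fields on Moyal space with the bifermionic parameter
$\Theta^{\mu\nu}=i\theta^\mu\theta^\nu$ of Gitman and Vassilevich. We show
that every star-polynomial interaction whose degree is allowed by commutative
power counting is renormalizable to all orders, for any number of fields and
in any dimension. These models are perturbatively unitary and have no UV/IR
mixing. In four dimensions we prove the converse: a nilpotent parameter makes
all quartic models renormalizable only if it obeys the algebraic relations of
$i\theta^\mu\theta^\nu$. In particular, a Dirac spinor bilinear does not. On
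the two-dimensional torus we remove the ultraviolet cutoff non-perturbatively,
at arbitrary couplings.
\end{abstract}

Noncommutative (NC) coordinates are suggested both by string theory
\cite{revs} and by the limits that gravity puts on the localization of events
\cite{DFR}. Their simplest realization, the Moyal product with a numerical
matrix $\Theta^{\mu\nu}$, leads to UV/IR mixing \cite{UVIR}. If time does not
commute with space, the covariant Feynman rules also violate unitarity and
disagree with the Hamiltonian ones \cite{unit}. Gitman and Vassilevich
\cite{GV} proposed to take instead
\begin{equation}
\Theta^{\mu\nu}=i\theta^\mu\theta^\nu , \label{Theta}
\end{equation}
with real anticommuting constants $\theta^\mu$. In this paper we determine how
far this proposal goes for scalar fields, and whether another nilpotent
parameter could do as well.

Previously, renormalizability with the parameter (\ref{Theta}) was established
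for one scalar interaction,
$ie[\varphi_1,\varphi_2]_\star\star\varphi\star\varphi+\lambda\varphi_\star^4$.
This was done in two dimensions in \cite{GV}, and in four dimensions by
Fresneda, Gitman and Vassilevich \cite{FGV}, who also pointed out that
$\theta^\mu\theta_\mu=0$ removes some divergences. In that model no graph with
an internal line of $\varphi_1$ or $\varphi_2$ survives. The proofs depend on
this feature, which is lost as soon as these two fields have ordinary
interactions. Unitarity, the infrared behavior, and the possibility of a
spinor bilinear parameter were listed as open questions in \cite{GV}.

Other routes to renormalizable NC models change the propagator \cite{GW}, use
supersymmetry \cite{susy}, or twist the statistics so that $\Theta$ enters the
amplitudes only through overall phases \cite{twist}. We do none of this. For a
nilpotent $\Theta$ the expansion in $\Theta$ is finite, so finitely many local
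counterterms always suffice. The question is whether they can be written with
the star product, and in $\Theta$-expanded electrodynamics the form of the
action is known to be unstable \cite{Wulk}. By a \emph{star polynomial} we mean
a linear combination, with numerical coefficients, of products
$\varphi^{a_1}\star\dots\star\varphi^{a_k}$ of undifferentiated fields. We
call a model \emph{renormalizable} if its divergences are removed by a linear
renormalization of the fields and by star-polynomial counterterms. As in any
theory of several fields, the couplings may mix. We prove three statements.

\medskip\noindent
(A) \emph{Let $\Theta$ be given by (\ref{Theta}). Every model of finitely many
massive scalars in $D\ge2$ dimensions with a hermitian star-polynomial
interaction of degree $n$, where}
\begin{equation}
n(D-2)\le 2D , \label{degree}
\end{equation}
\emph{is renormalizable to all orders. The counterterms have degree at most
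$n$, and $\Theta$ is not renormalized.}

\medskip\noindent
(B) \emph{Let $D=4$, and let $\Theta^{\mu\nu}=-\Theta^{\nu\mu}$ be any
nilpotent even elements of a finite-dimensional Grassmann algebra. All quartic
scalar models are renormalizable if and only if
$\Theta^{\mu\nu}\Theta^{\rho\sigma}$ is totally antisymmetric. Otherwise
renormalizability fails already for a one-loop on-shell amplitude.}

\medskip\noindent
(C) \emph{On a two-dimensional torus, the Schwinger functions of the models in
(A) have a non-perturbative ultraviolet limit, provided that the commutative
part of the potential obeys the stability condition given below. No coupling
has to be small.}
\medskip

We begin with the geometry. The operator $\dd=\theta^\mu\partial_\mu$ is an odd
derivation, and $\dd^2=0$. For Grassmann even functions the Moyal product with
the parameter (\ref{Theta}) is
\begin{equation}
f\star g=fg-\tfrac12\,\dd f\,\dd g=fg+\tfrac i2\{f,g\},\qquad
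\{f,g\}\equiv\Theta^{\mu\nu}\partial_\mu f\,\partial_\nu g . \label{star}
\end{equation}
If $\theta^\mu$ is read as $dx^\mu$, this is the Fedosov product of even
differential forms \cite{CQ}. Let us therefore call a \emph{form} any
polynomial in the fields $\varphi^a$, $a=1,\dots,N$, and in $\dd\varphi^a$
which has numerical coefficients and is even in $\dd\varphi^a$. By
(\ref{star}), every star polynomial is a form. Conversely, for any form $f$,
\begin{equation}
\varphi^a f=\tfrac12(\varphi^a\star f+f\star\varphi^a),\qquad
\dd\varphi^a\,\dd\varphi^b\,f=-[\varphi^a,\varphi^b]_\star\star f .
\label{forms}
\end{equation}
By induction on the number of fields, \emph{star polynomials of a given degree
are the same as forms of that degree in the fields}. This algebraic fact is
known, see Feigin and Shoikhet \cite{FS}. Complex conjugation reverses the
order in a star product, so hermitian star polynomials correspond to real
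polynomials in $\varphi^a$ and $\{\varphi^a,\varphi^b\}$.

Our models have the action
\begin{equation}
S=\int d^Dx\,\mathcal L,\qquad
\mathcal L=\frac12\sum_a\left((\partial_\mu\varphi^a)^2
-m_a^2(\varphi^a)^2\right)-W , \label{act}
\end{equation}
where the fields are real, $m_a>0$, and $W$ is a hermitian star polynomial
obeying (\ref{degree}). Terms with four or more factors $\dd\varphi$ can be
dropped. Indeed, they vanish for $D\le3$, and they are excluded by
(\ref{degree}) for $D>4$. For $D=4$ they have constant coefficients and are
total derivatives. The general interaction is thus
\begin{equation}
W=V(\varphi)+B_{ab}(\varphi)\{\varphi^a,\varphi^b\}, \label{W}
\end{equation}
with arbitrary real polynomials $V$ and $B_{ab}=-B_{ba}$ of degrees at most $n$
and $n-2$. The model of \cite{GV,FGV} has $N=3$, $V\propto(\varphi^3)^4$ and
$B_{12}\propto(\varphi^3)^2$.

A comma will denote differentiation with respect to a field. With
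$h_{cab}=B_{ab,c}+B_{bc,a}+B_{ca,b}$, the field equations are
\begin{equation}
(\Box+m_c^2)\varphi^c+V_{,c}+h_{cab}\{\varphi^a,\varphi^b\}=0 . \label{eom}
\end{equation}
The Lagrangian is translation invariant and of first order. Noether's theorem
therefore gives the locally conserved energy-momentum tensor
\begin{equation}
T^\mu_{\ \nu}=\left(\partial^\mu\varphi^a
-2\Theta^{\mu\rho}B_{ab}\,\partial_\rho\varphi^b\right)\partial_\nu\varphi^a
-\delta^\mu_\nu\,\mathcal L .
\end{equation}
The canonical momenta are $\pi_a=\partial_0\varphi^a-A_a$, where
$A_a=2\Theta^{0j}B_{ab}\partial_j\varphi^b$ and $j$ is a spatial index. There
are no constraints. Each $A_a$ contains $\theta^0$, so $A_aA_b=0$, and the
Hamiltonian density is exactly
\begin{equation}
\mathcal H=\frac12\sum_a\left(\pi_a^2+(\partial_j\varphi^a)^2
+m_a^2(\varphi^a)^2\right)+W\big|_{\partial_0\varphi\to\pi}. \label{Ham}
\end{equation}

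We quantize (\ref{Ham}) with symmetric ordering. In the interaction picture
$\pi_a=\partial_0\varphi^a$, so the Dyson series is $T\exp(-i\int W)$. Its Wick
contractions differ from the covariant ones only by the contact term
proportional to $\delta_\mu^0\delta_\nu^0\,\delta(x-y)$ in
$\langle T\partial_\mu\varphi(x)\partial_\nu\varphi(y)\rangle$. This term is
multiplied by $(\theta^0)^2=0$. Hence the canonical and covariant Feynman rules
coincide in all these models, although time is noncommutative.

Let us now pass to Euclidean signature and study a connected graph $G$ with $I$
internal lines, $L$ loops, $E$ external legs and $r$ vertices of type $B$. The
product of its vertex factors is a polynomial $F_G(\theta k_l,\theta p_i)$ of
degree $2r$. Here $k_l$ and $p_i$ are the internal and external momenta, and
$\theta k\equiv\theta^\mu k_\mu$. Introduce Schwinger parameters $\alpha_l$,
and let $\bar k_l$ minimize $\sum_l\alpha_lk_l^2$ subject to momentum
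conservation. The differences $k_l-\bar k_l$ are centered Gaussian variables
whose covariance is proportional to $\delta_{\mu\nu}$. Any contraction of two
of them in $F_G$ produces $\theta^\mu\theta^\nu\delta_{\mu\nu}=0$. The
amplitude is therefore
\begin{equation}
\mathcal A_G=\int\frac{\prod_ld\alpha_l}{(4\pi)^{DL/2}\,\mathcal U(\alpha)^{D/2}}
\,e^{-\sum_l\alpha_l(\bar k_l^2+m_l^2)}\,F_G(\theta\bar k_l,\theta p_i),
\label{amp}
\end{equation}
where $\mathcal U$ is the ordinary first Symanzik polynomial. For a numerical
$\Theta$, in contrast, the Symanzik polynomials themselves are deformed
\cite{param}.

In the usual electrical analogy, $\bar k_l=\sum_{i<E}c_{li}(\alpha)p_i$. The
number $c_{li}$ is the current in line $l$ of a network with resistances
$\alpha$, when a unit current enters at leg $i$ and leaves at leg $E$. Such a
flow has no cycles, so $|c_{li}|\le1$. Expand (\ref{amp}) in monomials in
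$\xi_i=\theta p_i$. The modulus of each coefficient is at most a constant times
the commutative integral, i.e., (\ref{amp}) with $F_G=1$. The constant depends
only on $G$ and its couplings. The bound holds for the integrands, so it is
uniform in the masses, in the momenta, and in any cutoff on the $\alpha_l$.
Thus no Euclidean graph is more singular, in the ultraviolet or in the
infrared, than the ordinary scalar graph of the same shape. In particular,
there is no UV/IR mixing.

To prove (A) we use the standard theorem on minimal subtraction in dimensional
regularization \cite{BM}. It applies to graphs with massive propagators and
with vertices polynomial in the momenta, and it says the following. Once the
subdivergences are subtracted, the pole part of a one-particle irreducible
graph is a polynomial in the external momenta and the masses. This polynomial
is homogeneous, its degree is the superficial degree of divergence, and its
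tensor indices are carried by the momenta and by $\delta_{\mu\nu}$. Subtracting
the corresponding local terms from the action makes all Green functions finite.

We apply the theorem to the tensor of rank $2r$ obtained by stripping the
$\theta$'s from $G$. Its superficial degree is $\omega+2r$, where
\begin{equation}
\omega=DL-2I=D-\frac{D-2}{2}E-\sum_v\left(D-\frac{D-2}{2}\,n_v\right)
\label{omega}
\end{equation}
and $n_v\le n$ is the valence of the vertex $v$. When the $\theta$'s are
restored, all terms in which two of the $2r$ indices sit on a
$\delta_{\mu\nu}$ vanish. In the surviving terms every index sits on an
external momentum. The counterterm of $G$ is therefore
\begin{equation}
\sum_{i_1<\dots<i_{2r}<E}\xi_{i_1}\cdots\xi_{i_{2r}}\,
Q_{i_1\dots i_{2r}}(p_i\cdot p_j,m_a), \label{ct}
\end{equation}
where the polynomials $Q$ have mass dimension $\omega$. They vanish if
$\omega<0$. There are two cases.

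If $E\le2$, there is at most one independent $\xi_i$, so only $r=0$
contributes. These are the tadpole, mass and wave function counterterms of the
commutative theory with potential $V$. By (\ref{amp}), the same reasoning shows
that the full propagator is independent of $\theta$.

If $E\ge3$, we use that each term of the sum in (\ref{omega}) is non-negative
by (\ref{degree}). For $D>2$ this gives $\omega\le3-D/2<2$. Keeping one term of
the sum gives also $\omega\le(D-2)(n_v-E)/2$, so a divergence requires
$E\le n$. For $D=2$ each term of the sum equals $2$. A divergent graph then has
a single vertex, $\omega=0$, and again $E\le n$. In all cases $\omega<2$, so
the $Q$'s do not depend on the momenta. In position space (\ref{ct}) is then a
product of $E\le n$ fields, with $\dd$ acting on $2r$ of them. This is a form,
and by (\ref{forms}) it is a star polynomial. The total counterterm is
hermitian, because the Euclidean Feynman rules in position space are real
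polynomials in $\Theta$.

The bare action thus consists of a kinetic term
$\frac12Z_{ab}\partial\varphi^a\partial\varphi^b$ and a hermitian star
polynomial of degree at most $n$, with the original $\Theta$. The substitution
$\varphi\to Z^{-1/2}\varphi$ preserves the class of star polynomials and
restores the form (\ref{act}). This proves (A). Moreover, the counterterms with
$r\ge2$ drop out, as explained before (\ref{W}). To all orders, therefore, $V$
runs as in the commutative theory, and $B$ obeys a linear renormalization group
equation.

Unitarity follows as well. The cutting equations hold for any real local
Lagrangian with ordinary Feynman propagators, and dimensional regularization
preserves them \cite{cut}. They are multilinear in the vertices, so they remain
true when the couplings are even elements of a Grassmann algebra. Our bare
Lagrangian is real and local. The poles and residues of the full propagator are
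those of the commutative theory. Hence, when the particles are stable, the
renormalized scattering operator obeys $\hat S^\dagger\hat S=1$ to every order,
as an identity with coefficients in the Grassmann algebra.

As an illustration we compute the one-loop flow of the general model in
$D=4-\epsilon$, including the mass terms in $V$. By (\ref{eom}), the part of
$\int W$ quadratic in a fluctuation $\eta$ is the integral of
$\frac12M_{ce}\eta^c\eta^e+h_{cab}\eta^c\{\eta^a,\varphi^b\}$, where
\begin{equation*}
M_{ce}=V_{,ce}+\tfrac12(h_{cab,e}+h_{eab,c})\{\varphi^a,\varphi^b\}.
\end{equation*}
The second vertex is antisymmetric in the indices of the two $\eta$'s. Its
trace, and the trace of its product with $M$, vanish, while its square has
$r=2$. The divergence is then the usual one,
$-(32\pi^2\epsilon)^{-1}\int M_{ce}M_{ce}$, and we obtain
\begin{equation}
16\pi^2\beta_V=\tfrac12V_{,ce}V_{,ce},\qquad
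16\pi^2\beta_{B_{ab}}=V_{,ce}\,h_{cab,e}.
\end{equation}
For $V=\lambda(\varphi^3)^4/24$ and $B_{12}\propto e(\varphi^3)^2$ this gives
$\beta_e=\lambda e/16\pi^2$, in agreement with \cite{FGV}.

We turn to (B). Now $D=4$, the nilpotent parameter is arbitrary, and $\star$ is
the full Moyal product. Write $p\wedge q=\Theta^{\mu\nu}p_\mu q_\nu$. The
tensor $\Theta^{\mu\nu}\Theta^{\rho\sigma}$ is totally antisymmetric if and
only if
\begin{equation}
(p\wedge q)^2=0\quad\mbox{for all }p,q . \label{cond}
\end{equation}
Indeed, polarizing (\ref{cond}) gives
$(p\wedge q)(p'\wedge q')=-(p'\wedge q)(p\wedge q')$, and the converse is
immediate. If (\ref{cond}) holds, every product of $\Theta$'s is totally
antisymmetric. The assignment $i\theta^\mu\theta^\nu\mapsto\Theta^{\mu\nu}$
then extends to an algebra homomorphism. It carries the Feynman rules and
counterterms of (A) to those of the given $\Theta$, which proves sufficiency.

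To prove necessity, take three fields of equal mass $m$, labelled by lower
indices, with
\begin{equation}
W=g_1\,\varphi_3\star\varphi_1\star\varphi_3\star\varphi_1
+g_2\,\varphi_3\star\varphi_3\star\varphi_2\star\varphi_2 . \label{test}
\end{equation}
Consider the amplitude with two $\varphi_1$ legs of incoming momenta $p_1,p_2$
and two $\varphi_2$ legs of incoming momenta $p_3,p_4$. Put $P=p_1+p_2$,
$q=p_1-p_2$ and $q'=p_3-p_4$. This amplitude vanishes at tree level. Hence
renormalizations of the fields, masses, $g_1$, $g_2$, or even of $\Theta$, do
not affect it at one loop. The only one-loop graph is the $\varphi_3$ bubble. A
quartic star product with ordered momenta $k_1,\dots,k_4$ carries the phase
$\exp[-\frac i2(k_1\wedge k_2+k_3\wedge k_4)]$. After symmetrization over
identical legs, the bubble is a nonzero multiple of $g_1g_2\,\mathcal I$, where
\begin{equation}
\mathcal I=\cos\frac{P\wedge q'}4\int\frac{d^Dk}{(2\pi)^D}\,
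\frac{\cos\frac{k\wedge q}2\,\cos\frac{k\wedge P}2}
{\left((k-\frac P2)^2+m^2\right)\left((k+\frac P2)^2+m^2\right)} .
\label{bubble}
\end{equation}
Write its pole as $\mathcal P/(8\pi^2\epsilon)$. By cyclicity, the only star
monomials with these legs are
$\varphi_1\star\varphi_1\star\varphi_2\star\varphi_2$ and
$\varphi_1\star\varphi_2\star\varphi_1\star\varphi_2$. Renormalizability
therefore requires that, on the mass shell,
\begin{equation}
\mathcal P=c\,\cos\frac{P\wedge q}4\,\cos\frac{P\wedge q'}4
+c'\cos\frac{q\wedge q'}4 \label{match}
\end{equation}
for some constants $c$ and $c'$. We even allow these to be even elements of the
Grassmann algebra, and denote their numerical parts by $c_0$ and $c_0'$. The
numerical part of (\ref{match}) gives $c_0+c_0'=1$.

Suppose that (\ref{cond}) fails. In the even part of the complexified Grassmann
algebra, let $\mathfrak n$ be the ideal of nilpotent elements, and let
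$\mathfrak j\subset\mathfrak n$ be the ideal generated by all $(p\wedge q)^2$.
Since $\mathfrak j\ne0$ and some power of $\mathfrak n$ vanishes, we have
$\mathfrak{nj}\ne\mathfrak j$. Choose a linear functional $\tau$ which vanishes
on $1$ and on $\mathfrak{nj}$, but not on $\mathfrak j$. Define
\begin{equation*}
R(p,q)=\tau\left((p\wedge q)^2\right),\qquad \rho(q)=\sum_\mu R(e_\mu,q),
\end{equation*}
where $e_\mu$ is an orthonormal basis. The function $R$ is symmetric and not
identically zero. It depends only on the bivector spanned by $p$ and $q$, so it
is nonzero on some real orthonormal pair.

In a product of cosines, $\tau$ sees only the terms quadratic in $\Theta$,
because the higher ones lie in $\mathfrak j^2\subset\mathfrak{nj}$. Combine the
denominators in (\ref{bubble}) and put $k=\ell+zP$, with $z$ uniformly
distributed in $[-\frac12,\frac12]$. The denominator becomes
$(\ell^2+\Delta)^2$ with $\Delta=m^2+(\frac14-z^2)P^2$. In the pole part,
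$\ell_\mu\ell_\nu$ is replaced by $-\frac12\Delta\,\delta_{\mu\nu}$. The
averages of $z^2$ and $\Delta$ are $\frac1{12}$ and $m^2+\frac16P^2$. Applying
$96\,\tau$ to (\ref{match}), we find
\begin{align}
&-R(P,q)-3R(P,q')+(6m^2+P^2)\left(\rho(q)+\rho(P)\right)\notag\\
&\qquad=\mathrm{const}-3c_0\left(R(P,q)+R(P,q')\right)-3c_0'\,R(q,q').
\label{tau}
\end{align}
Both sides are polynomials, so the equality extends from physical momenta to
the complex mass shell, $P\cdot q=P\cdot q'=0$, $q^2=q'^2=-P^2-4m^2$. Take
$P=\sqrt s\,u$, $q=\sqrt{-s-4m^2}\,v$ and $q'=\sqrt{-s-4m^2}\,v'$, where
$u,v,v'$ are real unit vectors and $v,v'\perp u$. The coefficient of $s^2$ in
(\ref{tau}) is
\begin{equation}
R(u,v)+3R(u,v')+\rho(u)-\rho(v)
=3c_0\left(R(u,v)+R(u,v')\right)-3c_0'R(v,v'). \label{s2}
\end{equation}
For $v'=v$ this reads $(4-6c_0)R(u,v)=\rho(v)-\rho(u)$. One side is symmetric
in $u,v$ and the other is antisymmetric, so both vanish. Hence $c_0=\frac23$
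and $c_0'=\frac13$, and (\ref{s2}) becomes
\begin{equation*}
R(u,v)-R(u,v')=R(v,v').
\end{equation*}
The same symmetry argument, now in $v,v'$, gives $R(v,v')=0$. Any two vectors
in four dimensions have a common normal $u$, so $R$ vanishes identically. This
contradiction proves (B).

Statement (B) decides the case of the parameter
$\Theta^{\mu\nu}\propto\bar\zeta[\gamma^\mu,\gamma^\nu]\zeta$, with a constant
anticommuting spinor $\zeta$, which was suggested in \cite{GV} for higher
dimensions. For a four-dimensional Majorana spinor this bilinear is zero. For a
Dirac spinor with independent components and for orthonormal $p,q$, we have
$p\wedge q\propto\bar\zeta\Gamma\zeta$ with the invertible matrix
$\Gamma=[\gamma\cdot p,\gamma\cdot q]$. The fourth power of
$\bar\zeta\Gamma\zeta$ is a nonzero multiple of $\det\Gamma$ times the product
of all eight generators. Thus (\ref{cond}) fails, and the model (\ref{test}) is
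not renormalizable with this parameter.

The restriction to scalars in (A) cannot be dropped either, because $\theta$
can be contracted with a $\gamma$-matrix. To see this, take $D=4$, the
parameter (\ref{Theta}), complex scalars $\Phi,\sigma$ and Dirac fields
$\psi,\chi$, with
\begin{equation*}
W=y\,(\Phi\bar\psi\chi+\bar\Phi\bar\chi\psi)
+g\,\Theta^{\mu\nu}j_\mu(\Phi)j_\nu(\sigma),\qquad
j_\mu(\Phi)=i(\bar\Phi\partial_\mu\Phi-\Phi\partial_\mu\bar\Phi).
\end{equation*}
Under the integral the first term is a symmetrized star product, and the second
is a form. The only one-loop graph for the forward scattering of $\psi(p)$ on
$\sigma(p')$ is a triangle with two $\Phi$ lines and one $\chi$ line. At large
$k$ its integrand is proportional to $(k\wedge p')\,\gamma\cdot k/(k^2)^3$. The
pole is a nonzero multiple of $gy^2\gamma_\mu\Theta^{\mu\nu}p'_\nu$, and its
on-shell matrix element is proportional to $p\wedge p'\ne0$. It requires a
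counterterm with the fields $\bar\psi\psi\bar\sigma\sigma$, which commutative
power counting does not allow.

It remains to prove (C). Let space-time be a flat Euclidean two-torus. We give
all fields the mass $m=\min_am_a$ and move the rest of the mass terms into $V$.
The stability condition is that $V=V_1+V_2$, where $V_2$ is a non-negative
quadratic form, and $V_1$ is a polynomial in some of the fields whose part of
highest degree is positive definite in those fields. This covers the model of
\cite{GV} with a positive even self-interaction. The polynomials $B_{ab}$ are
arbitrary.

Let $\langle\cdot\rangle$ be the Gaussian average with covariance
$C=(-\partial^2+m^2)^{-1}$. A subscript $\kappa$ denotes the projection onto
momenta $|k|\le\kappa$, and colons denote Wick ordering. Put
$U_\kappa=\int{:}V(\varphi_\kappa){:}$. We need two standard facts about
$P(\varphi)_2$ models \cite{Pphi}. They hold as $\kappa\to\infty$, in $L^p$ of
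the Gaussian measure for every $p<\infty$:

\smallskip\noindent
(i) every Wick polynomial of $\varphi_\kappa$ converges as a random element of
the Sobolev space $H^{-s}$, for any $s>0$;

\smallskip\noindent
(ii) $e^{-U_\kappa}$ converges to $e^{-U}$, where $U=\lim U_\kappa$.
\smallskip

\noindent
The usual proofs do not depend on the number of components. Fact (i) uses only
second moments and hypercontractivity. Nelson's proof of (ii) needs in addition
a lower bound on $U_\kappa$ by minus a power of $\ln\kappa$, and the stability
condition provides it.

We renormalize by replacing $V$ and $B$ by ${:}V{:}$ and ${:}B{:}$. By
(\ref{forms}) the bare interaction is still a star polynomial. In two
dimensions any product of two $\Theta$'s vanishes. For a smooth source $J$ the
generating functional is therefore exactly
\begin{equation}
Z_\kappa[J]=\Big\langle G_\kappa\Big(1-\int{:}B_{ab}(\varphi_\kappa){:}\,
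\{\varphi^a_\kappa,\varphi^b_\kappa\}\Big)\Big\rangle,\qquad
G_\kappa=e^{-U_\kappa+\int J^a\varphi^a_\kappa}. \label{Z}
\end{equation}
The NC vertex contains derivatives of the field and is not covered by (i). We
remove these derivatives by Gaussian integration by parts, which at finite
$\kappa$ is an identity between finite-dimensional integrals. At a fixed point
$x$ it reads
\begin{equation*}
\langle\partial_\mu\varphi^a_\kappa(x)F\rangle=\langle\mathcal D^a_\mu F\rangle,
\qquad \mathcal D^a_\mu=\int d^2y\;\partial_\mu C_\kappa(x-y)\,
\frac{\delta}{\delta\varphi^a(y)} .
\end{equation*}
Introduce $w^a_\kappa=C_\kappa(J^a-{:}V_{,a}(\varphi_\kappa){:})$. Since the
kernel $C_\kappa$ is even, we have
\begin{align*}
&\mathcal D^a_\mu G_\kappa=G_\kappa\,\partial_\mu w^a_\kappa(x),\qquad
\mathcal D^a_\mu\varphi^b_\kappa(x)=0,\\
&\mathcal D^a_\mu\,\partial_\nu\varphi^b_\kappa(x)
=-\delta^{ab}\,\partial_\mu\partial_\nu C_\kappa(0),\\
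&\mathcal D^b_\nu\,\partial_\mu w^a_\kappa(x)=-\int d^2y\;
\partial_\mu C_\kappa(x-y)\,\partial_\nu C_\kappa(x-y)\,
{:}V_{,ab}(\varphi_\kappa(y)){:}\,.
\end{align*}
The last two expressions are the singular ones. Both are symmetric in
$\mu,\nu$, so they vanish when contracted with $\Theta^{\mu\nu}$. Two
integrations by parts thus turn (\ref{Z}) into
\begin{equation}
Z_\kappa[J]=\Big\langle G_\kappa\Big(1-\int{:}B_{ab}(\varphi_\kappa){:}\,
\{w^a_\kappa,w^b_\kappa\}\Big)\Big\rangle . \label{Zw}
\end{equation}

In two dimensions multiplication is continuous from $H^{3/4}\times H^{3/4}$ to
$H^{1/2}\subset H^{1/4}$. Therefore
\begin{equation}
\Big|\int b\;\partial_\mu w\,\partial_\nu w'\Big|\le\mathrm{const}\;
\|b\|_{H^{-1/4}}\,\|w\|_{H^{7/4}}\,\|w'\|_{H^{7/4}} . \label{Sob}
\end{equation}
The operators $C_\kappa:H^{-1/4}\to H^{7/4}$ are uniformly bounded and converge
strongly to $C$. By (i), ${:}B_{ab}(\varphi_\kappa){:}$ converges in $H^{-1/4}$
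and $w^a_\kappa$ converges in $H^{7/4}$, both in every $L^p$. By (\ref{Sob}),
(ii) and H\"older's inequality, (\ref{Zw}) converges to
\begin{equation}
Z[J]=\Big\langle e^{-U+\int J^a\varphi^a}\Big(1-\int{:}B_{ab}(\varphi){:}\,
\{w^a,w^b\}\Big)\Big\rangle,\qquad w^a=C\,(J^a-{:}V_{,a}(\varphi){:}).
\end{equation}
The convergence is locally uniform on any finite-dimensional space of smooth
complex sources, on which $Z_\kappa$ is entire. Hence all derivatives with
respect to $J$ converge too. The numerical part of $Z[0]$ is
$\langle e^{-U}\rangle>0$, so $Z[0]$ is invertible, and the normalized
Schwinger functions converge. This proves (C).

In summary, the good ultraviolet behavior found in \cite{GV,FGV} for one
interaction is shared by all scalar models of renormalizable degree. Loop
integration leaves every $\theta$ attached to an external momentum, and every
even polynomial in these variables is the vertex of a star polynomial.
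Nilpotency alone is not enough: in four dimensions, renormalizability of the
quartic models forces the relations obeyed by $i\theta^\mu\theta^\nu$.

Several questions remain. The non-perturbative construction is in finite
volume, and we have not taken the infinite volume limit or treated $D=3$.
Unitarity has been shown in perturbation theory, for amplitudes with values in
a Grassmann algebra. We have not addressed how to extract numerical
probabilities from them. Finally, the Yukawa example excludes a general theorem
for fields with spin, but particular gauge or supersymmetric models may still
be protected by their symmetries.

\end{document}
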